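\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\PBT}{\mathbf{PBT}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Supp}{\mathrm{Supp}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{Planar binary trees and towers of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. We construct the tower of algebras conjectured by Hivert, Novelli and Thibon for the Loday--Ronco algebra of planar binary trees. It is obtained from a rigidity theorem for the cutting and grafting of permutations.\\

AMS CLASSIFICATION. 05C05, 05E10, 16T30, 16S37.

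\tableofcontents

\section*{Introduction}

The projective modules of the symmetric groups, in characteristic zero, form the Hopf algebra of symmetric functions. Those of the $0$-Hecke algebras form the Hopf algebra of noncommutative symmetric functions \cite{KT}. In both cases the product is an induction, and the Cartan invariants are scalar products. The Loday--Ronco Hopf algebra $\PBT$ \cite{LR} lies between noncommutative symmetric functions and the Hopf algebra of permutations $\FQSym$ \cite{MR}. It has a basis $(\PP_T)$ indexed by planar binary trees, and it inherits a pairing from $\FQSym$.

Hivert, Novelli and Thibon \cite{HNT1,HNT2} showed that the Gram matrix of this basis in degree $n$ becomes, after a permutation of its columns, a unitriangular matrix $C^{(n)}$. The entries of $C^{(n)}$ are non-negative and add up to $n!$. This led them to a conjecture, which we paraphrase as follows.

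\begin{quote}
There is a tower of algebras $(A_n)$ with Cartan matrices $C^{(n)}$. The algebra $A_n$ has a basis indexed by $\Sym_n$, in which the canonical words of the trees are primitive orthogonal idempotents. The induction of indecomposable projective modules is given by the product of the $\PP_T$.
\end{quote}

Either half of this is easy to obtain alone. The algebras of functions on trees give the product, and algebras with a radical of square zero give the matrices. The difficulty is to embed $A_k\otimes A_l$ in $A_{k+l}$, associatively, when the radicals are prescribed. To our knowledge no such tower was known. The closest construction is due to Chapoton \cite{Chapoton}, who lifts the products of trees to functors between categories of modules over the Tamari lattices; the Cartan matrices of these categories are not the $C^{(n)}$.\\

We prove the conjecture over any field (Theorems \ref{tower} and \ref{induction}). Our algebras have two further properties. They are Koszul (Theorem \ref{koszul}). Moreover, the inversion of permutations is an anti-automorphism, which turns the embeddings into a second family, and restriction along this second family gives the coproduct of $\PBT$ (Theorem \ref{restriction}). One could ask for a single family giving both the product and the coproduct, as in the axioms of Bergeron and Li \cite{BL}. We show that this is impossible when $A_1$ is the ground field, whatever basis of $\PBT$ is chosen (Proposition \ref{nogo}).

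The method has some resemblance to Foissy's proof that the Hopf algebras of ordered forests and of parking functions are isomorphic \cite{Foissy}. He expresses a Hopf pairing as a number of bijections between forests. He also shows that a compatibility between admissible cuts and graftings forces an object to be free over its indecomposable part, and this freeness produces morphisms which are not visible otherwise. Here a similar freeness holds for bijections between forests. A permutation is seen as an arrow between two planar forests. Such arrows can be cut off along an admissible cut and grafted into another forest, and they are freely generated by the indecomposable ones (Theorem \ref{rigidity}). The product and the embeddings are then defined on this free description.\\

Section 1 describes $\PBT$ and the matrices $C^{(n)}$ in terms of planar forests. Section 2 contains the rigidity theorem. The tower is built in Section 3, and its Grothendieck groups are computed in Section 4.\\

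{\bf Notations.}
\begin{enumerate}
\item $K$ is a field. Algebras are unitary and finite-dimensional over $K$, and modules are finite-dimensional right modules. We write $K_0(A)$ for the Grothendieck group of projective $A$-modules and $G_0(A)$ for that of all $A$-modules.
\item A {\it tower} is a sequence of algebras $(A_n)_{n\geq 0}$, with $A_0=K$, together with injective unitary algebra morphisms $\iota:A_k\otimes A_l\longrightarrow A_{k+l}$ such that $\iota\circ(\iota\otimes Id)=\iota\circ(Id\otimes\iota)$.
\end{enumerate}

\section{Planar forests and permutations}

The facts in this section are essentially known \cite{BW,HNT2,LR}. We prove them in the form that we need.

\subsection{Planar forests}

In a planar forest, the roots, and the children of each vertex, are ordered from left to right. We regard the roots as siblings of each other. Of two distinct vertices, either one is a descendant of the other, or one is to the left of the other; we call this their {\it relative position}. The vertex set of a planar forest $F$ has two total orders:
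$$\begin{array}{rcl}
u<_1^F v&\Longleftrightarrow& u\mbox{ is a descendant of $v$ or is to the left of $v$},\\
u<_2^F v&\Longleftrightarrow& u\mbox{ is a descendant of $v$ or is to the right of $v$}.
\end{array}$$
They are exchanged in the mirror image $\overline F$ of $F$. Two isomorphic planar forests are isomorphic in only one way, and we use this to identify their vertices.

If $X$ is a set of vertices, $F_{|X}$ is the planar forest on $X$ with the same relative positions. We say that $X$ is {\it closed} in $F$ if it contains the descendants of its elements. Thus the closed sets are the parts removed by the admissible cuts of $F$. A pair $(u,v)$ is a {\it left pair} of $F$ if $v$ is the parent of $u$ or a sibling to its left. It is a {\it right pair} if $v$ is the parent of $u$ or a sibling to its right.

A non-empty planar forest is uniquely a concatenation $B^+(F')F''$, where $B^+$ grafts a forest on a new root. Taking $F'$ and $F''$ as left and right subtrees gives the usual bijection with planar binary trees. From now on, we index by planar forests whatever is usually indexed by binary trees.

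\subsection{Source and target of a permutation}

A permutation $\sigma$ is seen as a finite set $V$ with two total orders, up to isomorphism: the order $<_1$ of the values and the order $<_2$ of the positions. Exchanging the two orders gives $\sigma^{-1}$. For $X\subseteq V$, restricting them gives a permutation $\sigma_{|X}$. For $u\in V$, we put
$$N(u)=\{v\in V\mid u<_1v\mbox{ and }u<_2v\}.$$
If $N(u)\neq\emptyset$, its least element for $<_i$ is denoted by $p_i(u)$.

\begin{defi}
The \textnormal{source} $s(\sigma)$ is the planar forest on $V$ with parent map $p_1$, in which siblings increase for $<_1$ from left to right. The \textnormal{target} $t(\sigma)$ is the planar forest on $V$ with parent map $p_2$, in which siblings increase for $<_2$ from right to left.
\end{defi}

Note that $t(\sigma)=\overline{s(\sigma^{-1})}$. So each statement on sources has a dual statement on targets.

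\begin{lemma}\label{basic}
Let $\sigma=(V,<_1,<_2)$ be a non-empty permutation.
\begin{enumerate}
\item Let $r$ be the greatest element for $<_2$. Let $V_-$ and $V_+$ be the sets of elements smaller and greater than $r$ for $<_1$. Then $s(\sigma)=B^+(s(\sigma_{|V_-}))\,s(\sigma_{|V_+})$, and the first root is $r$.
\item The first order of $s(\sigma)$ is $<_1$, and the second order of $t(\sigma)$ is $<_2$.
\item Let $F$ be a planar forest on $V$ with first order $<_1$. Then $s(\sigma)=F$ if, and only if, $u<_2v$ for every left pair $(u,v)$ of $F$. Dually, let $G$ have second order $<_2$. Then $t(\sigma)=G$ if, and only if, $u<_1v$ for every right pair $(u,v)$ of $G$.
\item If $I$ is an interval for $<_1$, then $s(\sigma_{|I})=s(\sigma)_{|I}$. If $I$ is an interval for $<_2$, then $t(\sigma_{|I})=t(\sigma)_{|I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $N(r)=\emptyset$. If $u\in V_+$, then $N(u)\subseteq V_+$. If $u\in V_-$, then $r\in N(u)$, so $p_1(u)$ is the parent of $u$ in $s(\sigma_{|V_-})$ when there is one, and is $r$ otherwise.

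2. This follows from the first point by induction, and by duality.

3. In $s(\sigma)$, a vertex is smaller than its parent for $<_2$. Let $v<_1u$ be siblings in $s(\sigma)$. If $v<_2u$, then $u\in N(v)$, so $v$ has a parent and $p_1(v)\leq_1u$. This cannot be the parent of $u$. Hence $u<_2v$.

Conversely, assume that the left pairs of $F=B^+(F')F''$ are increasing for $<_2$. Then $r$ has no parent and no sibling to its left, so it is the first root. Therefore $V_-$ and $V_+$ are the vertex sets of $F'$ and $F''$, and we conclude by induction, with the first point.

4. Let $u\in I$. The vertex $p_1(u)$ is the first one after $u$ for $<_1$ which exceeds $u$ for $<_2$. If it belongs to $I$, it is the parent of $u$ in both forests. If it lies outside $I$ or does not exist, $u$ is a root of both. The two forests also have the same first order, so they are equal.
\end{proof}

By the first point, $s(\sigma)$ is the shape of the binary search tree obtained by inserting the letters of $\sigma$ from right to left. By the third point, siblings in $t(\sigma)$ increase for $<_1$ from left to right. This has two consequences.
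\begin{itemize}
\item The forests $s(\sigma)$ and $t(\sigma)$ have the same roots, in the same order.
\item The permutation $\sigma$ is determined by $<_1$ and $p_2$. Indeed, these give $t(\sigma)$, and therefore $<_2$.
\end{itemize}

For a planar forest $F$ on $V$, the permutation $e_F=(V,<_1^F,<_2^F)$ has source and target $F$, again by the third point. It is the {\it canonical word} of $F$. We have $e_F^{-1}=e_{\overline F}$.\\

{\bf Example.} In degree $3$, the only permutation which is not a canonical word is $(132)$. It has two roots, $2$ and $3$, and $p_1(1)=2$, $p_2(1)=3$. Its source is $B^+(\bullet)\,\bullet$, with canonical word $(312)$. Its target is $\bullet\,B^+(\bullet)$, with canonical word $(231)$.\\

We order the forests $B^+(F')F''$ of a given degree inductively: we compare first the degrees of the $F'$, then the $F'$, then the $F''$.

\begin{lemma}\label{triangular}
For any permutation $\sigma$, $t(\sigma)\leq s(\sigma)$, with equality if, and only if, $\sigma$ is a canonical word.
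\end{lemma}

\begin{proof}
We keep the notations of Lemma \ref{basic}. The vertex $r$ is the first root of $t(\sigma)$, and its descendants there belong to $V_-$. If they do not exhaust $V_-$, then $t(\sigma)<s(\sigma)$. Otherwise $V_+<_2V_-<_2r$, so $t(\sigma)=B^+(t(\sigma_{|V_-}))\,t(\sigma_{|V_+})$, and the inequality follows by induction. In the case of equality, both restrictions are canonical words, and $V_+<_2V_-<_2r$ shows that $\sigma$ is one too.
\end{proof}

\subsection{The Hopf algebra $\PBT$}

The Hopf algebra $\FQSym$, taken here over $\mathbb Z$, has the permutations as a basis. The product of $\sigma\in\Sym_k$ and $\tau\in\Sym_l$ is the sum of the permutations whose $k$ smallest values induce $\sigma$ and whose $l$ other values induce $\tau$. The coproduct of $\sigma$ is the sum of the $\sigma_{|I}\otimes\sigma_{|J}$, where $V=I\sqcup J$ and $I<_2J$. The pairing is $\langle\sigma,\tau\rangle=\delta_{\sigma^{-1},\tau}$. The elements
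$$\PP_F=\sum_{s(\sigma)=F}\sigma$$
form a basis of a Hopf subalgebra, which is $\PBT$ \cite{LR,HNT2}.

If $F$ and $G$ have disjoint vertex sets $I$ and $J$, let $F*G$ be the set of planar forests $H$ on $I\sqcup J$ such that $I<_1^HJ$, $H_{|I}=F$ and $H_{|J}=G$. By Lemma \ref{basic},
\begin{equation}\label{product}
\PP_F\PP_G=\sum_{H\in F*G}\PP_H.
\end{equation}
The matrices of the conjecture are indexed by the forests of degree $n$:
\begin{equation}\label{cartan}
C^{(n)}_{F,G}=\langle\PP_F,\PP_{\overline G}\rangle=\sharp\{\sigma\in\Sym_n\mid s(\sigma)=F,\ t(\sigma)=G\}.
\end{equation}
They are unitriangular by Lemma \ref{triangular}. By Lemma \ref{basic}, $C^{(n)}_{F,G}$ counts the bijections from $F$ to $G$ which make the left pairs of $F$ increasing for $<_2^G$ and the right pairs of $G$ increasing for $<_1^F$. This is a variant of the sets of bijections which define the pairing in \cite{Foissy}.

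\section{Cuts and graftings of permutations}

\subsection{Cutting off the support}

\begin{defi}
A vertex $u$ of a permutation $\sigma$ is \textnormal{mobile} if $N(u)\neq\emptyset$ and $p_1(u)\neq p_2(u)$. The \textnormal{support} $\Supp(\sigma)$ is the smallest set which is closed in $s(\sigma)$ and contains $p_1(u)$ and $p_2(u)$ for every mobile $u$.
\end{defi}

The support contains the mobile vertices. It is also closed in $t(\sigma)$: if $p_2(u)\in\Supp(\sigma)$, then $u$ is mobile or $p_1(u)=p_2(u)$, and in both cases $u\in\Supp(\sigma)$. By symmetry, we may replace $s(\sigma)$ by $t(\sigma)$ in the definition. So $\Supp(\sigma^{-1})=\Supp(\sigma)$.

We make the support into a graph, joining $u$ to $p_i(u)$ whenever $p_i(u)\in\Supp(\sigma)$, for $i=1,2$. Its connected components are the {\it components} of $\sigma$.

\begin{defi}
A non-empty permutation is \textnormal{prime} if its whole vertex set is a component.
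\end{defi}

{\bf Examples.} The prime permutations of degree at most $4$ are
$$(132),\qquad (1243),\quad(2143),\quad(2413),\quad(3142).$$
The permutation $(1432)$ is not prime: its only component is $\{1,2,4\}$.

\begin{lemma}\label{cut}
Let $S$ be a component of $\sigma$, and let $F=s(\sigma)$. Then $S$ is closed in $F$, and $\sigma_{|S}$ is prime, with source $F_{|S}$. The roots of $F_{|S}$ are not mobile in $\sigma$. The other vertices of $S$ have the same $p_1$ and the same $p_2$ in $\sigma_{|S}$ as in $\sigma$.
\end{lemma}

\begin{proof}
The set $S$ is closed, because the support is closed and each child of a vertex of $S$ is joined to it.

Let $u\in S$ have its parent $p_1(u)$ in $S$. Then $p_2(u)\in S$, whether or not $u$ is mobile. So these two vertices are still the least elements of $N(u)\cap S$.

Now let $u$ be a root of $F_{|S}$. Its parent in $F$, if any, is outside the support, and so are all its ancestors. Hence neither $u$ nor any of its ancestors is mobile. If a vertex $v$ is not mobile and has a parent $p$, then $p$ is the least element of $N(v)$ for both orders, so $N(v)=\{p\}\cup N(p)$. It follows that $N(u)$ is the set of ancestors of $u$, and that $N(u)\cap S=\emptyset$.

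We have described the two parent maps of $\sigma_{|S}$, and they show that its source is $F_{|S}$. Each vertex of $S$ is equal to, or is a descendant of, one of the two parents of a mobile vertex. This mobile vertex and its parents lie in $S$. So the support of $\sigma_{|S}$ is $S$, with the same connected graph.
\end{proof}

\subsection{Grafting moves}

\begin{defi}
A \textnormal{move} on a planar forest $F$ is a prime permutation $m$ whose vertex set $|m|$ is closed in $F$, and such that $s(m)=F_{||m|}$. A vertex of $|m|$ is \textnormal{interior} if it is not a root of $s(m)$. A \textnormal{system} on $F$ is a set $M$, possibly empty, of moves with pairwise disjoint vertex sets.
\end{defi}

Let $M$ be a system on $F$. For each $m\in M$ and each root $r$ of $s(m)$, we remove the descendants of $r$ in $F$, and we graft on $r$ its descendants in $t(m)$. This gives a planar forest $F[M]$ on the same vertex set. Since $s(m)$ and $t(m)$ have the same roots in the same order, we have:
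\begin{enumerate}
\item[(a)] For $m\in M$, the set $|m|$ is closed in $F[M]$, and $F[M]_{||m|}=t(m)$.
\item[(b)] The vertices which are not interior to a move of $M$ have the same parents and the same relative positions in $F$ and in $F[M]$.
\end{enumerate}

\begin{lemma}\label{independent}
Let $M$ be a system on $F$. Let $M'$ be a set of prime permutations on sets of vertices of $F$, which are disjoint from each other and from the moves of $M$. Then $M'$ is a system on $F$ if, and only if, it is a system on $F[M]$. In this case $F[M][M']=F[M\cup M']$.
\end{lemma}

\begin{proof}
Let $X$ be disjoint from the moves of $M$, and closed in one of the two forests. It contains no ancestor of a root of these moves, and such ancestors are the same in both forests by (b). So the subtrees rooted in $X$ are untouched when we pass from one forest to the other. Hence $X$ is closed in both, and by (b) it induces the same forest in both. For the last assertion, observe that $M$ and $M'$ replace disjoint subtrees.
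\end{proof}

\subsection{A rigidity theorem}

Cutting and grafting are inverse to each other, and the prime pieces are subject to no condition other than disjointness.

\begin{theo}\label{rigidity}
Let $F$ be a planar forest on $V$. The map
$$M\longmapsto (F,M):=\left(V,<_1^F,<_2^{F[M]}\right)$$
is a bijection from the systems on $F$ to the permutations with source $F$. The target of $(F,M)$ is $F[M]$, and its components are the sets $|m|$, for $m\in M$.
\end{theo}

\begin{proof}
Put $G=F[M]$ and $\sigma=(F,M)$. By (a) and Lemma \ref{basic}, $\sigma_{||m|}=m$ for each $m\in M$.

Let $(u,v)$ be a left pair of $F$. If $u$ or $v$ is interior to a move $m$, then both belong to $|m|$ and they form a left pair of $s(m)$. So $u<_2v$ in $m$, and therefore in $\sigma$. Otherwise, by (b), $u$ is a descendant of $v$ or is to the right of $v$ in $G$, and again $u<_2v$. By Lemma \ref{basic}, $s(\sigma)=F$. The dual argument, applied to the right pairs of $G$, gives $t(\sigma)=G$.

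Thus $p_1$ and $p_2$ are the parent maps of $F$ and $G$. They coincide except at interior vertices, where they are those of the corresponding move. As the moves are prime and their vertex sets are closed, $\Supp(\sigma)$ is the union of the $|m|$. The parent of a root of $m$ belongs to no other move $m'$, since $|m'|$ is closed and disjoint from $|m|$. So the components of $\sigma$ are the $|m|$. Since $m=\sigma_{||m|}$, the map is injective.

Finally, let $\sigma$ be any permutation with source $F$, and let $M$ be the set of its restrictions to its components. By Lemma \ref{cut}, $M$ is a system on $F$, and the map $p_2$ of $\sigma$ is the parent map of $F[M]$. So $\sigma$ and $(F,M)$ have the same $<_1$ and the same $p_2$. They are therefore equal.
\end{proof}

In particular $(F,\emptyset)=e_F$.

\section{The tower}

\subsection{The algebras $A_n$}

\begin{defi}
Let $A_n$ be the vector space with basis $\Sym_n$. Let $\sigma,\tau\in\Sym_n$. If $t(\sigma)=s(\tau)$, we identify the vertex sets of $\sigma$ and $\tau$ with that of this forest, say $V$. If moreover $\Supp(\sigma)\cap\Supp(\tau)=\emptyset$, we put
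$$\sigma\cdot\tau=(V,<_1^\sigma,<_2^\tau).$$
In all other cases, $\sigma\cdot\tau=0$.
\end{defi}

By Lemma \ref{independent} and Theorem \ref{rigidity}, the non-zero products of basis elements are
\begin{equation}\label{mult}
(F,M)\cdot(F[M],M')=(F,M\cup M'),
\end{equation}
where the moves of $M'$ are disjoint from those of $M$.

\begin{prop}\label{algebra}
\begin{enumerate}
\item $A_n$ is an associative algebra, graded by the number of components.
\item The canonical words $e_F$ form a complete set of primitive orthogonal idempotents. The other permutations span the radical.
\item The space $e_FA_ne_G$ has as a basis the permutations with source $F$ and target $G$. So the Cartan matrix of $A_n$ is $C^{(n)}$.
\item The map $\sigma\longmapsto\sigma^{-1}$ is an anti-automorphism of $A_n$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{mult}), a non-zero product has the source of its first factor and the target of its second factor, and its support is the union of the two supports. So both bracketings of a triple product vanish, unless sources and targets match and the three supports are pairwise disjoint. In that case, both are given by the union of the three systems. Formula (\ref{mult}) also shows that the grading is respected.

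We have $e_F\cdot\sigma=\sigma$ if $s(\sigma)=F$, and $e_F\cdot\sigma=0$ otherwise; similarly on the other side. So the part of degree $0$ is the product of the fields $Ke_F$, and the part of positive degree is a nilpotent ideal. This gives the second point and, with (\ref{cartan}), the third one.

Inversion preserves supports, and it exchanges source and target up to mirror images. Moreover $(V,<_1^\sigma,<_2^\tau)^{-1}=(V,<_2^\tau,<_1^\sigma)$, which is $\tau^{-1}\cdot\sigma^{-1}$.
\end{proof}

{\bf Examples.} We have $A_1=K$ and $A_2=K^2$. The algebra $A_3$ is the product of $K^3$ and of the algebra of triangular $2\times2$ matrices, which is spanned by $(312)$, $(132)$ and $(231)$. In $A_6$, there is the non-trivial product $(645132)\cdot(465231)=(465132)$.

\subsection{The embeddings}

Let $\sigma=(F,M)\in\Sym_k$ and $\tau=(G,N)\in\Sym_l$, on disjoint sets $I$ and $J$. We put
$$\iota(\sigma\otimes\tau)=\sum_H\,(H,M\cup N)\ \in A_{k+l},$$
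where $H$ runs over the forests of $F*G$ on which $M\cup N$ is a system. This last condition just says that the vertex sets of the moves are still closed in $H$. For example,
$$\iota((132)\otimes(1))=(4132)+(1342)+(1324),\qquad \iota((1)\otimes(132))=(2431).$$

\begin{theo}\label{tower}
With these maps, $(A_n)_{n\geq0}$ is a tower of algebras.
\end{theo}

\begin{proof}
We first show that, for each $H$ in the sum,
\begin{equation}\label{target}
H[M\cup N]\in F[M]*G[N].
\end{equation}
Each root of a move is replaced by a subtree with the same root, and this subtree lies in the same set, $I$ or $J$, as the root. Any vertex outside the move has the same position relative to the whole subtree as relative to its root, before and after the replacement. So we still have $I<_1J$, and the forests induced on $I$ and $J$ are $F[M]$ and $G[N]$.

{\it Multiplicativity.} Let $\sigma'=(F',M')\in\Sym_k$ and $\tau'=(G',N')\in\Sym_l$. By (\ref{target}), the product $\iota(\sigma\otimes\tau)\cdot\iota(\sigma'\otimes\tau')$ vanishes unless $F'=F[M]$ and $G'=G[N]$, and so does $\sigma\cdot\sigma'\otimes\tau\cdot\tau'$. Assume that these equalities hold. The identifications of vertices preserve the first orders, so they respect $I$ and $J$. If a move of $M\cup N$ meets a move of $M'\cup N'$, both expressions vanish again.

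Otherwise, the term $(H,M\cup N)$ has a non-zero product with at most one term of $\iota(\sigma'\otimes\tau')$, the one with source $H[M\cup N]$. By (\ref{target}), this term is present if, and only if, $M'\cup N'$ is a system on $H[M\cup N]$. By Lemma \ref{independent}, this means that it is a system on $H$. So the product is the sum of the $(H,M\cup M'\cup N\cup N')$, over the $H\in F*G$ on which this union is a system. This is $\iota(\sigma\cdot\sigma'\otimes\tau\cdot\tau')$.

{\it Unit.} We have
\begin{equation}\label{idempotents}
\iota(e_F\otimes e_G)=\sum_{H\in F*G}e_H.
\end{equation}
Each forest of degree $k+l$ occurs for exactly one pair $(F,G)$ of degrees $k$ and $l$. So $\iota(1\otimes1)=1$.

{\it Injectivity.} The concatenation $H=FG$ always contributes, so $\iota(\sigma\otimes\tau)\neq0$. By Theorem \ref{rigidity}, a term of this sum determines $H$ and $M\cup N$, and therefore $F$, $G$, $M$ and $N$. So distinct pairs $(\sigma,\tau)$ have no term in common.

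{\it Associativity.} Let $(F_i,M_i)$ be permutations on disjoint sets $I_i$, for $i=1,2,3$. A set which is closed in a forest is also closed in every induced forest containing it. So both ways of applying $\iota$ twice give the sum of the $(H,M_1\cup M_2\cup M_3)$, where $H$ satisfies $I_1<_1^HI_2<_1^HI_3$, $H_{|I_i}=F_i$ for each $i$, and all the moves are closed in $H$.
\end{proof}

\subsection{Quiver and Koszul property}

A {\it walk} from $F$ is a word $m_1\ldots m_j$, where $m_1$ is a move on $F$, $m_2$ is a move on $F[m_1]$, and so on. By Lemma \ref{independent}, exchanging two consecutive disjoint letters gives another walk, with the same final forest. A class of walks modulo these exchanges is called a {\it heap}; it is an element of a partially commutative monoid in the sense of Cartier and Foata \cite{CF}. By Lemma \ref{triangular}, there are finitely many heaps from $F$.

\begin{theo}\label{koszul}
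The quiver of $A_n$ has the planar forests of degree $n$ as vertices, and an arrow $F\longrightarrow F[m]$ for each move $m$ on $F$. The relations say that a path $mm'$ is zero if $m$ and $m'$ meet, and is equal to the path $m'm$ otherwise. The algebra $A_n$ is Koszul.
\end{theo}

\begin{proof}
These relations hold by (\ref{mult}). Suppose that two letters of a path meet, and consider the first letter which meets an earlier one. The letters before it are pairwise disjoint, so we can reorder them until the two letters are adjacent. The path is therefore zero. Any other path depends only on its starting point and its system of moves. By Theorem \ref{rigidity}, the relations give a presentation of $A_n$.

We now construct a linear resolution, as is done for commuting variables with quadratic monomial relations \cite{Froberg}. Fix $F$. Let $Q_j$ be the direct sum, over the heaps of length $j$ from $F$, of a copy of $e_GA_n$, where $G$ is the final forest. We write its generator as $[m_1\ldots m_j]$, in degree $j$, with the convention that an exchange of letters changes the sign. This is consistent, since two equal letters are never exchanged. Call a letter of a walk {\it maximal} if it is disjoint from all the later ones. We define a morphism of modules $d:Q_j\longrightarrow Q_{j-1}$ by
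$$d[m_1\ldots m_j]=\sum_{m_i\ \mathrm{maximal}}(-1)^{j-i}\,[m_1\ldots\widehat{m_i}\ldots m_j]\cdot m_i.$$
Here the last factor is the arrow $m_i$, starting from the final forest of the shorter walk.

A basis of $\bigoplus_j Q_j$ is given by the pairs $(h,M)$, where $h$ is a heap from $F$ and $M$ is a system on its final forest. Equivalently, it is given by a heap $g=hM$ and a subset $M$ of the set $\mathrm{Max}(g)$ of its maximal letters. The map $d$ preserves $g$. A letter of $h$ which is maximal in $h$ is disjoint from the moves of $M$ exactly when it is maximal in $g$. So $d$ adds to $M$ an element of $\mathrm{Max}(g)\setminus M$, in all possible ways.

Fix a word representing $g$, and represent each $h$ by the corresponding subword. The sign obtained by adding $m$ to $M$ is then $(-1)^{a(m)+b}$, where $a(m)$ is the number of letters after $m$ in $g$, and $b$ is the number of these letters which belong to $M$. Multiplying $(h,M)$ by $\prod_{m\in M}(-1)^{a(m)}$, we obtain the augmented cochain complex of the simplex on $\mathrm{Max}(g)$. It is exact if $g$ is not empty. The empty heap contributes $Ke_F\subseteq Q_0$. Hence $(Q_\bullet,d)$ is a linear projective resolution of the simple module attached to $F$.
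\end{proof}

Taking the Euler characteristic of this resolution inverts the Cartan matrix.

\begin{cor}
The entry $(F,G)$ of the inverse of $C^{(n)}$ is the sum of the $(-1)^{\mathrm{length}(h)}$, over the heaps $h$ from $F$ to $G$.
\end{cor}

\section{Application to the Loday--Ronco algebra}

Let $K_F=e_FA_n$ be the indecomposable projective module attached to $F$, and let $S_F$ be its simple quotient. A basis of $K_F$ consists of the permutations which occur in $\PP_F$.

\subsection{Induction and the product}

\begin{theo}\label{induction}
With the product given by induction along $\iota$, the map
$$\PBT\longrightarrow\bigoplus_{n\geq0}K_0(A_n),\qquad \PP_F\longmapsto[K_F],$$
is an isomorphism of graded rings.
\end{theo}

\begin{proof}
The $[K_F]$ form a basis, by Proposition \ref{algebra}. By (\ref{idempotents}),
$$(K_F\otimes K_G)\otimes_{A_k\otimes A_l}A_{k+l}\ \simeq\ \iota(e_F\otimes e_G)A_{k+l}\ =\bigoplus_{H\in F*G}K_H.$$
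This is formula (\ref{product}).
\end{proof}

Together with Proposition \ref{algebra} and Theorem \ref{tower}, this proves the conjecture.

\subsection{Restriction and the coproduct}

We conjugate $\iota$ by the linear extension of inversion:
$$\iota'(\sigma\otimes\tau)=\iota(\sigma^{-1}\otimes\tau^{-1})^{-1}.$$
By Proposition \ref{algebra}, the $A_n$ form a second tower for these maps. Since $C^{(n)}$ is unitriangular, the $[K_F]$ are also a basis of $G_0(A_n)$, and we identify $G_0(A_n)$ with $K_0(A_n)$.

\begin{theo}\label{restriction}
Restriction along $\iota'$ defines a coproduct on $\bigoplus_nG_0(A_n)$, for which the map $\PP_F\longmapsto[K_F]$ is an isomorphism of Hopf algebras. Moreover, if $K_G^\vee$ is the left module obtained from $K_G$ through inversion, then
$$\langle\PP_F,\PP_G\rangle=\dim\left(K_F\otimes_{A_n}K_G^\vee\right).$$
\end{theo}

\begin{proof}
Let $\chi:\FQSym\longrightarrow\bigoplus_nG_0(A_n)$ be the additive map which sends $\sigma$ to $[S_{t(\sigma)}]$. By Proposition \ref{algebra}, $\chi(\PP_H)=[K_H]$.

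Let $F$ and $G$ have degrees $k$ and $l$. Inverting (\ref{idempotents}), we see that $\iota'(e_F\otimes e_G)$ is the sum of the $e_E$ such that the first $k$ vertices of $E$ for $<_2^E$ induce $F$ and the others induce $G$. So the restriction of $S_E$ is $S_{E_{|I}}\otimes S_{E_{|J}}$, where $I<_2^EJ$ and $\sharp I=k$. For $E=t(\sigma)$, Lemma \ref{basic} gives $E_{|I}=t(\sigma_{|I})$ and $E_{|J}=t(\sigma_{|J})$. Hence $\chi$ carries the coproduct of $\FQSym$ to restriction. As $\PBT$ is a Hopf subalgebra, the first assertion follows from Theorem \ref{induction}.

Finally, $K_G^\vee\simeq A_ne_{\overline G}$. So the tensor product is $e_FA_ne_{\overline G}$, whose dimension is $\langle\PP_F,\PP_G\rangle$ by (\ref{cartan}).
\end{proof}

{\bf Remark.} This is an identity between composition factors. We do not claim that restriction preserves projective modules. Nor do we claim that our tower is the only solution of the conjecture.

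\subsection{A single family of embeddings is not enough}

The ranks of $\PBT$ in degrees $1$, $2$ and $3$ are $1$, $2$ and $5$. The next result shows that the use of two towers is not a defect of our construction. Its first step is the dimension count of Bergeron, Lam and Li \cite{BLL}.

\begin{prop}\label{nogo}
Let $K$ be algebraically closed, and let $(B_n)$ be a tower with $B_1=K$. Assume that induction and restriction along its embeddings are defined on $\bigoplus_nK_0(B_n)$, or on $\bigoplus_nG_0(B_n)$, and make this group a bialgebra. Then $B_2$ and $B_3$ cannot have respectively two and five simple modules. In particular, this bialgebra is not isomorphic to $\PBT$ as a graded bialgebra.
\end{prop}

\begin{proof}
Suppose that they do. The class $x=[B_1]$ is primitive, and $x^n=[B_n]$. The coefficient of $x^{\otimes n}$ in the iterated coproduct of a module is its dimension. So $\dim B_n=n!$.

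Therefore $B_2=Ka\oplus Kb$, with orthogonal idempotents $a$ and $b$. The algebra $B_3$ has dimension $6$ and five simple modules. So these modules have dimension $1$, the radical has dimension $1$, and the quotient by the radical is commutative.

Let $e$ be the image of $a\otimes1$ in $B_3$, so that $[eB_3]=[Ka]\,x$. The component of bidegree $(1,1)$ of the coproduct of $[Ka]$ is $x\otimes x$. By the bialgebra axiom, the component of bidegree $(2,1)$ of the coproduct of $[eB_3]$ is
$$[Ka]\otimes x+x^2\otimes x=\left(2[Ka]+[Kb]\right)\otimes x.$$
Hence $\dim eB_3(1-e)=1$. Exchanging $a$ and $b$, we obtain $\dim(1-e)B_3e=1$. Both spaces lie in the radical, since the quotient is commutative. So the radical has dimension at least $2$, a contradiction.
\end{proof}

\end{document}
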